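\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QED}{\hfill$\square$}
\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\begin{center}
{\Large \bf Elliptic Selberg-type integrals and Schur indices of Argyres-Douglas theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The generalized Schur partition functions of conformal $SU(N)$ and $USp(2N)$ SQCD are integrals of products of theta functions raised to a power $\alpha$. Deb and Razamat proposed that at special values of $\alpha$ they equal the Schur indices of five infinite series of Argyres-Douglas theories. We prove this for all $N$, with all flavor fugacities included for the four series of type $(A_1,G)$. The proof reduces the integrals to the non-stationary Lam\'e equation in one variable and solves the resonance conditions that arise where its potential vanishes.

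\medskip

\noindent {MSC-class: 33E05, 33C67, 81T60}
\end{abstract}

\section{Introduction}
\label{sec1}
Deb and Razamat studied in \cite{DR} a limit of the superconformal index of four dimensional $\mathcal N=2$ theories, introduced in \cite{CSVY}, which depends on a nome $q$ and an exponent $\alpha$ and is the Schur index for $\alpha=1$. For a gauge theory it is an integral over a maximal torus $T$ of the gauge group. Let $0<q<1$, $\alpha>0$ and
\begin{equation}
(z;q):=\prod_{k\geq0}(1-zq^k),\quad \theta(z;q):=(z;q)(q/z;q),\quad \theta_*(z):=\theta(q^{1/2}z;q)=\theta_*(1/z).
\end{equation}
Write $\langle\,\cdot\,\rangle$ for the average over $T$ with the probability density proportional to $\prod_{\beta>0}|1-z^\beta|^{2\alpha}$, where $\beta$ denotes roots. For $SU(N)$ with $2N$ flavors (type $A$) and $USp(2N)$ with $2N+2$ flavors (type $C$) the integrals are
\begin{align}
\label{ZA}
Z^A_N(\alpha;a,w)&:=(q;q)^{2N-2}\left\langle\frac{\prod_\beta(qz^\beta;q)^{2\alpha}}{\prod_{i=1}^N\theta_*(aw/z_i)^{\alpha}\,\theta_*(a/z_i)^{(2N-1)\alpha}}\right\rangle,\\
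\label{ZC}
Z^C_N(\alpha;w)&:=(q;q)^{2N}\left\langle\frac{\prod_\beta(qz^\beta;q)^{2\alpha}}{\prod_{i=1}^N[\theta_*(wz_i)\theta_*(w/z_i)]^{\alpha}\,\theta_*(z_i)^{(4N+2)\alpha}}\right\rangle .
\end{align}
In \eqref{ZA} we have $z_1\cdots z_N=1$, and $z^\beta$ runs through the $z_i/z_j$ with $i\neq j$. In \eqref{ZC} it runs through $z_i^{\pm1}z_j^{\pm1}$ ($i<j$) and $z_i^{\pm2}$. The fugacities $a$ and $w$ lie on the unit circle, and the branches are those that equal $1$ at $q=0$. The {\em generalized Schur partition functions} of \cite{DR} are the values at $a=w=1$.

On the basis of series computations, Deb and Razamat proposed that these functions coincide with the Schur indices of other theories when $\alpha$ is suitably chosen. Their Tables II and III contain five series of Argyres-Douglas theories:
\begin{equation}
\label{table}
\begin{array}{c|c|c}
\text{type}&\alpha&\text{theory}\\ \hline
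A&1/N&(A_1,D_{2N})\\
A&1/(N+1)&(A_1,A_{2N-1})\\
C&1/(2N+1)&(A_1,D_{2N+1})\\
C&1/(2N+3)&(A_1,A_{2N})\\
C&1/2&D_2(SU(2N+1))
\end{array}
\end{equation}
They posed the problem of deriving these observations. In this paper we prove all five identities for every $N$ by evaluating the integrals as infinite products. The two tables have one further non-trivial entry, which relates $Z^A_N$ at $\alpha=2$ to the class $\mathcal S$ theory $R_{2,2N-1}$. We do not prove that one.

Deb conjectured that generalized Schur partition functions satisfy modular differential equations of fixed order \cite{Deb}. Chandra, Mukhi and Singh proved this for $Z^C_N(\alpha;1)$, with order $N+1$, by rewriting it as a Dotsenko-Fateev integral \cite{CMS}. Such an equation is determined by its exponents when the order is small, which accounts for \eqref{table} in rank one. Flavored versions in rank one are given in \cite{Flav}, and the relation to elliptic Calogero-Moser systems is developed in \cite{BDKR}. It was also noticed in \cite{DR} that the rank one integrals arise as limits of the $\mathcal N=1$ index integrals of Maruyoshi and Song \cite{MS}. We know of no published proof of the first four rows of \eqref{table} for general $N$.

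Felder, Stevens and Varchenko used a heat equation to evaluate a different family of elliptic Selberg integrals \cite{FSV}, and we start in the same way. The integrals \eqref{ZA} and \eqref{ZC} satisfy a non-stationary Lam\'e equation in $w$ and $q$, and in the first and third rows of \eqref{table} its potential vanishes. The resulting free equation leaves infinitely many constants undetermined. We find them by differentiating with respect to $\alpha$. The second and fourth rows are treated by the same argument after adding one integration variable. The last row is elementary.

Section~\ref{sec2} states the evaluations and the three results on which they rest. Section~\ref{sec3} compares them with the Schur indices, and Section~\ref{sec4} gives the proofs. The classical formulas that we use are listed in an appendix.

\section{Results}
\label{sec2}
\begin{theorem}
\label{thm}
Let $N\geq1$. In each of the first four formulas below let $p=1/\alpha$ be the integer indicated, and let $Q=q^p$. Then
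\begin{align}
\label{a}
Z^A_N\bigl(\tfrac1N;a,w\bigr)&=\frac{(Q;Q)^2\,\theta(w;Q)}{(q;q)^2\,\theta(w;q)\,\theta(Q^{1/2}a^N;Q)\,\theta(Q^{1/2}a^Nw;Q)},\\
\label{b}
Z^A_N\bigl(\tfrac1{N+1};a,1\bigr)&=\frac{(Q;Q)^2\,\theta(q;Q)}{(q;q)^2\,\theta(q^{N/2}a^N;Q)\,\theta(q^{N/2+1}a^N;Q)},\\
\label{c}
Z^C_N\bigl(\tfrac1{2N+1};w\bigr)&=\frac{(Q;Q)\,\theta(w;Q)}{(q;q)\,\theta(w;q)},\\
\label{d}
Z^C_N\bigl(\tfrac1{2N+3};1\bigr)&=\frac{(Q;Q)\,\theta(q;Q)}{(q;q)},\\
\label{e}
Z^C_N\bigl(\tfrac12;1\bigr)&=(-q;q)^{4N(N+1)} .
\end{align}
\end{theorem}

(See Section~\ref{sec4.4} for the proof.)

We put $q=\ee{2\pi\ii\tau}$, $w=\ee{2\pi\ii r}$ and $\partial_t:=4\pi\ii\,\partial_\tau$. Let $\vt$ be the odd theta function in \eqref{vt} and $\phi:=\vt'/\vt$. For $n$ variables $v_1,\ldots,v_n$ we use the parameters
\begin{equation}
\label{par}
\begin{array}{c|cccc|c}
&p&\delta&\rho&\gamma&W_i\\ \hline
A&n&1&n^2&(2n-1)\alpha&\phi(r-v_i)-\phi(r)\\
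C&2n+1&2&2n(n+1)&(4n+2)\alpha&\phi(r-v_i)-\phi(r+v_i)
\end{array}
\end{equation}
together with $g:=p\alpha$ and $\kappa:=\delta\alpha$. In types $A$ and $C$, respectively, let
\begin{align}
\label{PhiA}
\Phi&:=\ee{2\pi\ii\nu(v_1+\cdots+v_n-r/2)}\,\frac{\prod_{i<j}\vt(v_i-v_j)^{2\alpha}}{\prod_i\vt(r-v_i)^{\alpha}\,\vt(v_i)^{\gamma}},\\
\label{PhiC}
\Phi&:=\frac{\prod_{i<j}[\vt(v_i-v_j)\vt(v_i+v_j)]^{2\alpha}\prod_i\vt(2v_i)^{2\alpha}}{\prod_i[\vt(r-v_i)\vt(r+v_i)]^{\alpha}\,\vt(v_i)^{\gamma}} .
\end{align}
The constant $\nu$ is arbitrary in type $A$, and we set $\nu=0$ in type $C$.

\begin{prop}
\label{prop}
Every branch of $\hat\Phi:=\vt'(0)^{\rho\alpha}\vt(r)^g\,\Phi$ satisfies
\begin{equation}
\label{div}
\Bigl(\partial_r^2+g(g-1)\phi'(r)+\pi^2\nu^2-\frac\kappa2\partial_t\Bigr)\hat\Phi=\alpha\sum_{i=1}^n\partial_{v_i}(W_i\hat\Phi).
\end{equation}
\end{prop}

(See Section~\ref{sec4.1} for the proof.)

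\begin{remark}
In conformal field theory \eqref{div} is the null vector equation for a Coulomb gas integrand on the torus, and equations of this kind are well known; see e.g.\ \cite{FLNO}. We verify it by the method used for the source identities in \cite{L,LT}, where the three-term identity \eqref{3T} turns all three-body terms into a derivative with respect to $\tau$.
\end{remark}

To integrate \eqref{div} in type $A$ we expand
\begin{equation}
\label{modes}
Z^A_N(\alpha;a,w)=\sum_{M\in\Z}a^{NM}q^{N|M|/2}\,Y_M(w).
\end{equation}
The coefficient of $a^{NM}$ is obtained from \eqref{ZA} by setting $a=1$, inserting $(z_1\cdots z_N)^M$, and averaging over the torus of $U(N)$. In type $C$ we allow only $M=0$ and set $Y_0(w):=Z^C_N(\alpha;w)$. In both cases $Y_M$ is a series in integer powers of $q$: in type $A$ this follows by counting the total degree in $z$, and in type $C$ from the substitution $z_i\to-z_i$. Its coefficients are Laurent polynomials in $w$ and are holomorphic in $\alpha$ near the positive real axis.

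From now on we fix $N\geq1$, $M\geq0$ and $\eps\in\{0,1\}$, and use \eqref{par} with $n=N+\eps$. The four choices of type and $\eps$ then give the four values of $p$ in \eqref{a}--\eqref{d}. Let
\begin{equation}
\label{mu}
\mu:=\frac{M+(p-\eps\delta)\alpha}2,\qquad
\sigma:=\begin{cases}2N(g-1)+2&\text{(type $A$)},\\ (2N+1)(g-1)+1&\text{(type $C$)}.\end{cases}
\end{equation}
The non-stationary Lam\'e equation that we need is
\begin{equation}
\label{Lame}
(\kappa\,q\partial_q+\mu^2)\Psi=\bigl((w\partial_w)^2-g(g-1)U\bigr)\Psi,\qquad U:=\frac{\phi'(r)}{4\pi^2}.
\end{equation}
We regard it as an equation for a power series $\Psi=\sum_{m\geq0}\psi_mq^m$.

\begin{lemma}
\label{lem1}
{\rm(i)} For $\eps=0$ the function $\Psi=w^{-\mu}(q;q)^\sigma\theta(w;q)^g\,Y_M(w)$ solves \eqref{Lame}.

{\rm(ii)} For $\eps=1$ and $\alpha$ near $1/p$ there is a solution of \eqref{Lame} such that each $r^{g-1}\psi_m$ is holomorphic near $(r,\alpha)=(0,1/p)$ and
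\begin{equation}
\label{F0}
r^{g-1}\Psi\big|_{r=0}=(q;q)^\sigma\,Y_M(1).
\end{equation}
Each $\psi_m$ continues analytically along $0<w<1$, and near $w=0$ it has the form $w^{-\mu}f_m+w^{\mu}\tilde f_m$. Here $f_m$ and $\tilde f_m$ are Laurent series in $w$ whose pole orders are bounded independently of $\alpha$ and whose coefficients are holomorphic at $\alpha=1/p$.
\end{lemma}

(See Section~\ref{sec4.2} for the proof.)

At $\alpha=1/p$ we have $g=1$, and \eqref{Lame} is the free heat equation. Only a one-dimensional space of its solutions with a given exponent extends to nearby $\alpha$. To describe it, put
\begin{equation}
\label{Theta}
\Theta_M(w):=\begin{cases}\displaystyle\Bigl(\sum_{l\leq0}-\sum_{l>M}\Bigr)Q^{l(l-M-1)}w^l&\text{(type $A$)},\\[3mm]
\displaystyle\sum_{l\in\Z}(-1)^lQ^{l(l-1)/2}w^l&\text{(type $C$)}.\end{cases}
\end{equation}

\begin{lemma}
\label{lem2}
Let the $f_m$ be Laurent series as in Lemma~\ref{lem1}, and suppose that $\Psi=w^{-\mu}\sum_mf_mq^m$ solves \eqref{Lame} for all $\alpha$ near $1/p$. Then at $\alpha=1/p$ the series $\Psi$ is a constant multiple of $w^{-\mu}\Theta_M(q^\eps w)$. If $\eps=1$, a solution of the form $w^{\mu}\sum_m\tilde f_mq^m$ is likewise a constant multiple of $w^\mu\Theta_M(q/w)$ at $\alpha=1/p$.
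\end{lemma}

(See Section~\ref{sec4.3} for the proof.)

\section{Applications}
\label{sec3}
The Schur indices of the theories in \eqref{table} were obtained by physical arguments, and we take the resulting formulas as their definitions. With $j\in\{0,\frac12,1,\ldots\}$ and $s\in\{-j,-j+1,\ldots,j\}$, let
\begin{equation}
\label{Sigma}
\Sigma(x,w;Q):=\sum_{j,s}(w^{-j}-w^{j+1})\,x^{2s}Q^{j(j+1)-s^2}.
\end{equation}
The formulas of Buican and Nishinaka \cite{BN} are
\begin{equation}
\label{I1}
\mathcal I_{(A_1,D_{2N})}=\frac{\Sigma(x,w;q^N)}{(q;q)^2\,\theta(w;q)},\qquad
\mathcal I_{(A_1,A_{2N-1})}=\frac{\Sigma(x,q;q^{N+1})}{(q;q)^2},
\end{equation}
where $x$ is the $U(1)$ fugacity and $w^{1/2}$ the $SU(2)$ fugacity. The remaining indices are vacuum characters \cite{CS,XYY}. They belong to $\widehat{\mathfrak{sl}}_2$ at level $-4N/(2N+1)$, to the $(2,2N+3)$ Virasoro minimal model, and to $\widehat{\mathfrak{sl}}_{2N+1}$ at level $-(2N+1)/2$:
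\begin{equation}
\label{I2}
\begin{gathered}
\mathcal I_{(A_1,D_{2N+1})}=\prod_{k\not\equiv0\bmod 2N+1}\frac1{(1-q^k)(1-q^kw)(1-q^k/w)},\\
\mathcal I_{(A_1,A_{2N})}=\prod_{k\not\equiv0,\pm1\bmod 2N+3}\frac1{1-q^k},\qquad
\mathcal I_{D_2(SU(2N+1))}=(q;q^2)^{-4N(N+1)}.
\end{gathered}
\end{equation}
Here $k$ runs over positive integers, and the last index is unflavored.

The products \eqref{I2} are the right hand sides of \eqref{c}--\eqref{e}. By \eqref{K}, the series \eqref{I1} are the right hand sides of \eqref{a} and \eqref{b}, with $x=a^Nw^{1/2}$ and $x=a^N$ respectively. Theorem~\ref{thm} therefore has the following consequence.

\begin{cor}
The five identities proposed by Deb and Razamat in \eqref{table} hold for all $N$. The first four hold with all flavor fugacities of the Argyres-Douglas theory included.
\end{cor}

For example, in rank one and for $a=w=1$, equations \eqref{d}, \eqref{b} and \eqref{a} give $1+q^2+q^3+\cdots$, $1+3q+9q^2+19q^3+\cdots$ and $1+8q+36q^2+128q^3+\cdots$. These are the series found numerically in \cite{DR} for $\alpha=1/5$, $1/3$ and $1/2$.

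Lemma~\ref{lem1} also gives a way to compute the integrals for other $\alpha$. For $\Psi=w^{-\mu}\sum a_{m,l}\,q^mw^l$, equation \eqref{Lame} is equivalent to
\begin{equation}
\label{rec}
\bigl[\kappa m-l(l-2\mu)\bigr]a_{m,l}=-g(g-1)\sum_{m',l'}U_{m-m',\,l-l'}\,a_{m',l'},
\end{equation}
with the integers $U_{m,l}$ in \eqref{U}. For $\eps=0$ the bracket equals $\alpha(\delta m+pl)-l(l-M)$. If $\alpha$ is irrational and $m\geq0$, it vanishes only for $m=l=0$. Induction on $m$ and then on $l$ gives the next result.

\begin{cor}
For irrational $\alpha>0$ the function $Y_M$ is determined by the recursion \eqref{rec} and the number $a_{0,0}$. This number is $1$ in type $C$, and it is $\mathcal M((2N-1)\alpha)$, defined in \eqref{Morris}, in type $A$. The values at rational $\alpha$ follow by continuity.
\end{cor}

The rank enters this recursion only as a parameter, so no multiple integral is needed to expand \eqref{ZA} and \eqref{ZC} to a given order in $q$.

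\section{Proofs}
\label{sec4}
\subsection{Proposition~\ref{prop}}
\label{sec4.1}
We use the function $h=\partial_t\log\vt$ and the constant $h_0$ in \eqref{h}. For points $x_1,\ldots,x_K$ put
\[
A_b:=\phi(r-x_b),\quad A:=\sum_bA_b,\quad S_b:=\sum_{c\neq b}\phi(x_b-x_c),\quad H:=\sum_bh(r-x_b).
\]
Summing \eqref{3T} over the triples $(r-x_b,\,x_b-x_c,\,x_c-r)$ with $b<c$, and over the triples $(r-x_b,\,x_b,\,-r)$, gives
\begin{align}
\label{S1}
\sum_b(2A_bS_b+A_b^2)&=A^2+\binom K2h_0-(K-1)H-\sum_{b<c}h(x_b-x_c),\\
\label{S2}
2\sum_b\bigl(A_b-\phi(r)\bigr)\phi(x_b)&=2\phi(r)A+Kh_0-Kh(r)-H-\sum_bh(x_b).
\end{align}
Let $\mathcal D:=\Phi^{-1}\sum_i\partial_{v_i}(W_i\Phi)$.

In type $A$ take $K=n$ and $x_i=v_i$. Then $\sum_iS_i=0$ and
\[
\partial_{v_i}\log\Phi=2\pi\ii\nu+2\alpha S_i+\alpha A_i-\gamma\phi(v_i).
\]
We insert \eqref{S1} and \eqref{S2} in $\mathcal D$. The coefficient of $H$ is $\gamma/2-(n-1)\alpha=\alpha/2$, so the terms with $h$ that involve the $v_i$ add up to $-\frac12\partial_t\log\Phi$. Hence
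\[
\mathcal D=-\partial_rA+\alpha A^2+2\pi\ii\nu\bigl(A-n\phi(r)\bigr)-2g\phi(r)A+\frac{n\gamma}2h(r)-\frac{n^2\alpha}2h_0-\frac12\partial_t\log\Phi .
\]

In type $C$ take $K=2n$, $x_i=v_i$ and $x_{n+i}=-v_i$. Then $W_i=A_i-A_{n+i}$ and
\[
\partial_{v_i}\log\Phi=2\alpha S_i+2\alpha\phi(2v_i)+\alpha W_i-\gamma\phi(v_i).
\]
Since $\phi$ is odd, $\sum_iW_iS_i=\sum_bA_bS_b$ and $\sum_iW_i\phi(v_i)=\sum_b(A_b-\phi(r))\phi(x_b)$. One more application of \eqref{3T} gives
\[
2W_i\phi(2v_i)+W_i^2=A_i^2+A_{n+i}^2+h_0-h(r-v_i)-h(r+v_i)-h(2v_i).
\]
With \eqref{S1} and \eqref{S2} the coefficient of $H$ is now $\gamma/2-2n\alpha=\alpha$, and
\[
\mathcal D=-\partial_rA+\alpha A^2-2g\phi(r)A+n\gamma\,h(r)-2n(n+1)\alpha h_0-\partial_t\log\Phi .
\]

In both types $\partial_r\log\Phi=-\pi\ii\nu-\alpha A$, so the two results can be written as
\[
\alpha\mathcal D\Phi=\Bigl(\partial_r^2+2g\phi(r)\partial_r+\bigl(g^2-\tfrac12\kappa g\bigr)h(r)+\pi^2\nu^2-\tfrac12\kappa(\partial_t+\rho\alpha h_0)\Bigr)\Phi .
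\]
Multiplying by $\vt'(0)^{\rho\alpha}\vt(r)^g$ and using \eqref{h} and $g^2\phi^2+g\phi'=g^2h-g(g-1)\phi'$, we obtain \eqref{div}. \QED

\subsection{Lemma~\ref{lem1}}
\label{sec4.2}
Put $v_i=u_i-\tau/2$ and $z_i=\ee{2\pi\ii u_i}$ with real $u_i$ for $i\leq N$. If $\eps=1$, write $v=v_{N+1}$ and $\zeta=\ee{2\pi\ii v}$. In type $A$ choose $\nu=2\mu=M+N\alpha$. Let $P(z):=\prod_{\beta>0}|\theta(z^\beta;q)|^{2\alpha}$, and let $\doteq$ denote equality up to a locally constant factor. By \eqref{vt} and \eqref{shift}, in type $A$
\begin{equation}
\label{realA}
\Phi\doteq\frac{w^{-M/2}q^{-NM/2}P(z)}{[q^{1/8}(q;q)]^{N(N+1)\alpha}}
\Biggl(\prod_{i=1}^N\frac{z_i^M\,\theta_*(\zeta/z_i)^{2\eps\alpha}}{\theta_*(w/z_i)^\alpha\theta_*(z_i)^\gamma}\Biggr)
\left(\frac{\zeta^M}{\vt(r-v)^\alpha\vt(v)^\gamma}\right)^{\eps},
\end{equation}
and in type $C$
\begin{equation}
\label{realC}
\begin{split}
\Phi\doteq{}&\frac{q^{N^2\alpha/4}P(z)}{(q;q)^{2N(N+2)\alpha}}
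\Biggl(\prod_{i=1}^N\frac{[\theta_*(\zeta z_i)\theta_*(\zeta/z_i)]^{2\eps\alpha}}{[\theta_*(wz_i)\theta_*(w/z_i)]^\alpha\theta_*(z_i)^\gamma}\Biggr)\\
&\times\left(\frac{\vt(2v)^{2\alpha}}{[\vt(r-v)\vt(r+v)]^\alpha\vt(v)^\gamma}\right)^{\eps}.
\end{split}
\end{equation}
We replace $\Phi$ by these right hand sides. They are periodic in the $u_i$, and \eqref{div} holds for them wherever $P\neq0$.

Assume for the moment that $\alpha>1$ is irrational and that $r\neq0$ is small. Integrate $\hat\Phi$ over $u\in[0,1]^N$. If $\eps=1$, also integrate $v$ over a small Pochhammer contour around $0$ and $r$ which does not enclose $-r$. This contour is closed on the Riemann surface of the integrand, and the integrand is twice continuously differentiable in $u$. Therefore the right hand side of \eqref{div} integrates to zero. The $\tau$-derivatives at fixed $u_i$ and at fixed $v_i$ differ by a total derivative in the $u_i$, so the integral is annihilated by the operator on the left of \eqref{div}.

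By \eqref{realA} and \eqref{realC} the integral equals $q^E\Psi$ with a power series $\Psi$ in $q$. Here $E=0$ in type $A$, since the powers of $q^{1/8}$ cancel and the $u$-integral supplies a factor $q^{NM/2}$. In type $C$,
\[
E=\frac\alpha8\bigl[2N^2+2n(n+1)+(2n+1)(1-2\eps)\bigr]=\frac{(2N+1)^2\alpha}8 .
\]
In both types $\kappa E+\nu^2/4=\mu^2$. Since $\partial_r=2\pi\ii\,w\partial_w$ and $\partial_t=-8\pi^2q\partial_q$, the series $\Psi$ solves \eqref{Lame}.

Let $\eps=0$. Then $\Psi$ is a constant times $w^{-\mu}\theta(w;q)^gY_M(w)$ times a power of $(q;q)$. The exponent of this power is
\[
\begin{array}{ll}
3N^2\alpha+g-N(N+1)\alpha-(2N-2)&\text{(type $A$)},\\[1mm]
6N(N+1)\alpha+g-2N(N+2)\alpha-2N&\text{(type $C$)},
\end{array}
\]
which is $\sigma$ in both cases. Analytic continuation in $\alpha$ proves (i) for all $\alpha>0$.

Let $\eps=1$. Up to a non-zero constant, the Pochhammer integral is $\int_0^rdv$, defined by analytic continuation in the exponents. The substitution $v=rs$ shows that
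\begin{equation}
\label{Frob}
\Psi=r^{1-g}\sum_{k\geq0}F_k(q)\,r^k .
\end{equation}
At $\zeta=w=1$ the $u$-integral is the one defining $Y_M(1)$. So $F_0$ is a non-zero constant (a multiple of a beta integral) times $Y_M(1)$ times a power of $(q;q)$. The exponent is now
\[
\begin{array}{ll}
3(\rho\alpha-g)-N(N+1)\alpha-(2N-2)&\text{(type $A$)},\\[1mm]
3(\rho\alpha-g)-2N(N+2)\alpha-2N&\text{(type $C$)},
\end{array}
\]
which again is $\sigma$. We divide by the constant to obtain \eqref{F0}.

Each coefficient in the $q$-expansion of the $v$-integrand is a Laurent polynomial in $w$ and $\zeta$ times the product of powers of sines that replaces the functions $\vt$. Euler's integral for ${}_2F_1$ thus shows that $\psi_m$ is a finite linear combination, with coefficients meromorphic in $\alpha$, of the following functions. In type $A$ we substitute $1-\zeta=(1-w)s$ and get
\[
w^{j-\mu}(1-w)^{1-g}\,{}_2F_1(1-k-g,\,1-\gamma;\,2-2g;\,1-w),\qquad j,k\in\Z .
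\]
In type $C$ the Laurent polynomials are even in $v$ and in $r$. We put $y=\sin^2\pi r=-(1-w)^2/4w$, substitute $\sin^2\pi v=ys$ and get
\[
y^{j+k+(1-g)/2}\,{}_2F_1\bigl(\tfrac12-\alpha,\,k+\tfrac12+\alpha-g;\,k+\tfrac32-g;\,y\bigr),\qquad j,k\geq0 .
\]
These formulas continue $\psi_m$ analytically to $0<w<1$ and meromorphically in $\alpha$ along the positive axis, and \eqref{Lame} and \eqref{F0} remain true. In type $A$ the exponents at $w=0$ are $j-\mu$ and $j+k-M+\mu$. In type $C$ the powers of $y$ at infinity are $j+\mu$ and $j+k-\mu$. Gauss' connection formulas \cite[Ch.~15]{DLMF} therefore give $\psi_m=w^{-\mu}f_m+w^\mu\tilde f_m$, with bounded pole orders in $w$ and with $f_m$, $\tilde f_m$ meromorphic in $\alpha$.

It remains to exclude poles at $\alpha=1/p$. The function $\phi'(r)+r^{-2}$ is even and regular at $0$. Inserting \eqref{Frob} in \eqref{Lame} thus expresses $k(k+1-2g)F_k$ linearly through $q\partial_qF_{k-2}$ and $F_{k-2},F_{k-4},\ldots$, with coefficients polynomial in $\alpha$. Hence $F_k=0$ for odd $k$. For even $k\geq2$ the factor $k(k+1-2g)$ does not vanish at $g=1$, so by \eqref{F0} all $F_k$ are holomorphic at $\alpha=1/p$. The polar part of $r^{g-1}\psi_m$ in $\alpha$ then has zero Taylor series in $r$, and it vanishes.

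Finally, suppose that $f_m$ or $\tilde f_m$ has a pole at $\alpha=1/p$, and let $R$ and $\tilde R$ be their coefficients at the highest pole order that occurs. Then $w^{-\mu}R+w^\mu\tilde R=0$ at $\alpha=1/p$. There $2\mu=M+1-\delta/p$ is not an integer, so $R=\tilde R=0$, a contradiction. \QED

\subsection{Lemma~\ref{lem2}}
\label{sec4.3}
Write $f_m=\sum_la_{m,l}w^l$. The coefficients satisfy \eqref{rec}, and each sum there is finite by the bound on the pole orders. At $\alpha=1/p$ the right hand side of \eqref{rec} vanishes. So $a_{m,l}=0$ at $\alpha=1/p$ unless
\begin{equation}
m=m_l:=\frac p\delta\,l(l-M-1)+\eps l .
\end{equation}
Since $m_l<0$ for $1\leq l\leq M$, only the indices
\begin{equation}
\label{order}
l=0,\ M+1,\ -1,\ M+2,\ -2,\ M+3,\ \ldots
\end{equation}
occur. Let $c_l$ be the value of $a_{m_l,l}$ at $\alpha=1/p$.

Take $m=m_l$ in \eqref{rec} and differentiate with respect to $\alpha$ at $1/p$. Both the bracket and $g(g-1)$ vanish at this point, so no derivatives of the $a_{m,l}$ appear. The bracket has derivative $\delta m_l+(p-\eps\delta)l=p\,l(l-M)$, and $g(g-1)$ has derivative $p$. Thus
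\begin{equation}
\label{res0}
l(l-M)\,c_l=-\sum_{l'}U_{m_l-m_{l'},\,l-l'}\,c_{l'} .
\end{equation}
For $b\geq0$ we have
\[
m_{M+1+b}-m_{-b}=\eps(M+1+2b),\qquad m_{-b-1}-m_{M+1+b}=(p/\delta-\eps)(M+2+2b)>0 .
\]
So $m_l$ is non-decreasing along \eqref{order}. Ties occur only for $\eps=0$, and in a tie the smaller index comes first. Moreover $(m_l-m_{l'})/(l-l')=p(l+l'-M-1)/\delta+\eps$. This is always an integer in type $A$. In type $C$, where $p$ is odd and $M=0$, it is an integer exactly when $l-l'$ is odd. By \eqref{U}, equation \eqref{res0} becomes
\begin{equation}
\label{res}
l(l-M)\,c_l=-\sum_{l'}|l-l'|\,c_{l'},
\end{equation}
where $l'$ runs over the indices preceding $l$ in \eqref{order}, restricted to odd $l-l'$ in type $C$. The factor $l(l-M)$ is non-zero for all $l\neq0$ in \eqref{order}. Hence $c_0$ determines all $c_l$, and it suffices to check that the coefficients in \eqref{Theta} solve \eqref{res}.

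In type $A$ let $c_l=1$ for $l\leq0$ and $c_l=-1$ for $l>M$. For $l=-b$ and for $l=M+1+b$ the sum in \eqref{res} is, respectively,
\begin{gather*}
\sum_{i=1}^bi-\sum_{i=1}^b(M+b+i)=-b(M+b),\\
\sum_{i=0}^b(M+1+b+i)-\sum_{i=1}^bi=(b+1)(M+1+b).
\end{gather*}
Both values equal $-l(l-M)c_l$. In type $C$ let $c_l=(-1)^l$. Then $|l-l'|$ takes each of the values $1,3,\ldots,2|l|-1$ once, and $c_{l'}=-c_l$. So the sum is $-l^2c_l$, as required. Since $\sum_lc_lq^{m_l}w^l=\Theta_M(q^\eps w)$ for these $c_l$, the first assertion follows.

For the second assertion write $\tilde f_m=\sum_la_{m,l}w^{-l}$. Then \eqref{rec} holds with $U_{m,l}$ replaced by $U_{m,-l}$. These two arrays differ only for $m=0$. For $\eps=1$ the $m_l$ are distinct, so we again arrive at \eqref{res}. \QED

\subsection{Theorem~\ref{thm}}
\label{sec4.4}
Both sides of \eqref{a}--\eqref{e} are analytic in $q^{1/2}$ in the unit disc, so it is enough to compare power series.

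Let $\alpha=1/p$, so that $g=1$ and $\sigma=2/\delta$. For $\eps=0$, Lemmas~\ref{lem1} and \ref{lem2} give
\begin{equation}
\label{fin0}
(q;q)^{2/\delta}\,\theta(w;q)\,Y_M(w)=B\,\Theta_M(w)
\end{equation}
with a constant $B$. For $\eps=1$ the number $2\mu$ is not an integer for $\alpha$ near $1/p$, so the two parts of the solution in Lemma~\ref{lem1}(ii) solve \eqref{Lame} separately. By Lemma~\ref{lem2}, at $\alpha=1/p$ this solution is
\[
B_1w^{-\mu}\Theta_M(qw)+B_2w^\mu\Theta_M(q/w).
\]
Each power of $q$ multiplies finitely many powers of $w$, so we may continue to $w=1$. With \eqref{F0} and $B:=B_1+B_2$ we get
\begin{equation}
\label{fin1}
(q;q)^{2/\delta}\,Y_M(1)=B\,\Theta_M(q).
\end{equation}

We find $B$ by setting $q=0$. In type $C$ we have $Y_0=1$ there, so $B=1$, and the triple product identity turns \eqref{fin0} and \eqref{fin1} into \eqref{c} and \eqref{d}.

In type $A$ the function $Y_M|_{q=0}$ is a polynomial in $w$. By \eqref{Morris} its values at $w=0$ and $w=1$ are $\mathcal M((2N-1)\alpha)$ and $\mathcal M(2N\alpha)$. Hence $B=\mathcal M((2N-1+\eps)\alpha)$ with $\alpha=1/(N+\eps)$. Since $(2N-1+\eps-j)\alpha=1+(N-1-j)\alpha$, the numerator and denominator of $\mathcal M$ agree, and $B=1$. By \eqref{modes} and \eqref{K}, equations \eqref{fin0} and \eqref{fin1} now say that the coefficients of $a^{NM}$ with $M\geq0$ agree on the two sides of
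\[
Z^A_N\bigl(\tfrac1N;a,w\bigr)=\frac{\mathcal K(a^N,w)}{(q;q)^2\theta(w;q)},\qquad
Z^A_N\bigl(\tfrac1{N+1};a,1\bigr)=\frac{\mathcal K(q^{-1/2}a^N,q)}{(q;q)^2}.
\]
These are \eqref{a} and \eqref{b}. All four expressions are invariant under $(a,w)\to(1/a,1/w)$, so the coefficients with $M<0$ agree as well.

For \eqref{e} we pass to an algebraic variable, as in \cite{CMS}. Let $z=\ee{2\pi\ii u}$ and $\xi(u):=|\theta(z;q)|^2/\theta_*(z)^2$, which is an affine function of $\wp(u+\tau/2)$. With $C:=\theta_*(1)^2=(q^{1/2};q)^4$, the formula for a difference of two $\wp$-functions reads
\[
|\xi(u_1)-\xi(u_2)|=C\,\frac{|\theta(z_1z_2;q)\theta(z_1/z_2;q)|}{\theta_*(z_1)^2\theta_*(z_2)^2},\qquad
|\xi'(u)|=2\pi(q;q)^2\,C\,\frac{|\theta(z^2;q)|}{\theta_*(z)^4}.
\]
In particular $\xi$ maps $[0,\frac12]$ bijectively onto $[0,L]$, where $L=4(-q;q)^4/(-q^{1/2};q)^4$. Up to factors independent of $q$, the function $Z^C_N(\frac12;1)$ therefore equals
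\[
C^{-N(N+1)/2}\int_{[0,L]^N}\prod_{i<j}|\xi_i-\xi_j|\,d\xi_1\cdots d\xi_N={\rm const}\cdot(L/C)^{N(N+1)/2}.
\]
We have $L/C=4(-q;q)^4/(q;q^2)^4=4(-q;q)^8$, and $Z^C_N=1$ at $q=0$. This proves \eqref{e}. \QED

\appendix

\section{Elliptic functions and the Morris integral}
\label{appA}
Our theta function is
\begin{equation}
\label{vt}
\vt(v):=\ii q^{1/8}(q;q)\,\ee{-\pi\ii v}\,\theta(\ee{2\pi\ii v};q),\qquad \vt'(0)=2\pi q^{1/8}(q;q)^3 .
\end{equation}
It is odd, and
\begin{equation}
\label{shift}
\vt(v+\tau/2)=\ii q^{-1/8}(q;q)\,\ee{-\pi\ii v}\theta_*(\ee{2\pi\ii v}),\qquad
\vt(v-\tau)=-q^{-1/2}\ee{2\pi\ii v}\vt(v).
\end{equation}
The heat equation $\vt''=\partial_t\vt$ gives
\begin{equation}
\label{h}
h:=\phi^2+\phi'=\partial_t\log\vt,\qquad h_0:=h(0)=\partial_t\log\vt'(0).
\end{equation}
For $x+y+z=0$, the Frobenius-Stickelberger relation takes the form (cf.\ \cite{L}, Appendix~A)
\begin{equation}
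\label{3T}
2\bigl[\phi(x)\phi(y)+\phi(y)\phi(z)+\phi(z)\phi(x)\bigr]=h_0-h(x)-h(y)-h(z).
\end{equation}
For $q<|w|<1$, expanding $\log\theta(w;q)$ gives $U=\sum_{d\geq1}d\,[w^d+(q/w)^d]/(1-q^d)$. Thus $U=\sum U_{m,l}\,q^mw^l$ with
\begin{equation}
\label{U}
U_{m,l}=\begin{cases}|l|&\text{if $m\geq1$ and $l$ divides $m$, or if $m=0$ and $l\geq1$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}

We use Jacobi's triple product identity $\sum_l(-1)^lQ^{l(l-1)/2}w^l=(Q;Q)\theta(w;Q)$ and Kronecker's identity
\[
\frac{(Q;Q)^2\,\theta(xy;Q)}{\theta(x;Q)\theta(y;Q)}=\Bigl(\sum_{i,j\geq0}-\sum_{i,j<0}\Bigr)Q^{ij}x^iy^j,\qquad Q<|x|,|y|<1,
\]
which is a case of Ramanujan's ${}_1\psi_1$ sum \cite{GR}. Taking $x=Q^{1/2}Xw$ and $y=Q^{1/2}/X$, and using $\theta(Qw;Q)=-\theta(w;Q)/w$, we obtain
\begin{equation}
\label{K}
\begin{split}
\mathcal K(X,w)&:=\frac{(Q;Q)^2\,\theta(w;Q)}{\theta(Q^{1/2}X;Q)\,\theta(Q^{1/2}Xw;Q)}\\
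&\phantom{:}=\sum_{M\in\Z}X^MQ^{M/2}\Bigl(\sum_{l\leq\min(0,M)}-\sum_{l>\max(0,M)}\Bigr)Q^{l(l-M-1)}w^l\\
&\phantom{:}=\Sigma(Xw^{1/2},w;Q).
\end{split}
\end{equation}
In the last step $M=2s$, and $l=s-j$ or $l=s+j+1$.

Finally, let $\langle\,\cdot\,\rangle$ be the average over the torus of $U(N)$ and let $M\geq0$ be an integer. For $\alpha>0$, complex $\lambda$ and $|x|<1$, the Morris integral \cite{FW} gives
\begin{equation}
\label{Morris}
\Bigl\langle\prod_{i=1}^Nz_i^M(1-x/z_i)^{-\lambda}\Bigr\rangle=x^{NM}\mathcal M(\lambda),\qquad
\mathcal M(\lambda):=\prod_{j=0}^{N-1}\frac{(\lambda-j\alpha)_M}{(1+j\alpha)_M},
\end{equation}
where $(b)_M=b(b+1)\cdots(b+M-1)$.

\end{document}
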